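\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sp}{\mathsf{Span}\vert}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\OpMon}{\mathsf{OpMon}}
\newcommand{\Cmd}{\mathsf{Cmd}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Hopf monads of labelled spans]{Hopf polyads, Hopf categories and Hopf
group monoids: a pointwise proof that they are Hopf monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm showed that spans labelled by a monoidal bicategory $\cV$ form a
monoidal bicategory $\Sp\cV$, and that Hopf polyads over groupoids, Hopf
categories and Hopf group monoids are Hopf monads in bicategories of this kind.
We give a short proof. One induction reduces equations in $\Sp\cV$ to equations
in $\cV$. It gives all the coherence axioms at once, and then a single
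description of the Hopf monads in question for every $\cV$. The antipodes come
from an elementary convolution argument, with no use of duoidal categories or
of the theory of Hopf monads on Frobenius monoidales.
\end{abstract}

\maketitle

\section{Introduction}

The {\em Hopf monads} of \cite{BLV} make sense on any monoidale (pseudomonoid)
in any monoidal bicategory \cite{CLS}. If the monoidale is a {\em naturally
Frobenius opmap monoidale}, they have a theory of antipodes \cite{BoLa}. It is
therefore useful to know which generalizations of Hopf algebras are of this
form. For the Hopf polyads of \cite{Bru}, the Hopf categories of \cite{BCV} and
the Hopf group algebras studied in \cite{CL}, B\"ohm \cite{Bo} gave the
following answer.

\begin{itemize}
\item[(A)] Every (monoidal) bicategory $\cV$ determines a (monoidal) bicategory
$\Sp\cV$ of labelled spans. Every (monoidal) lax functor $F:\cV\to\cW$ induces
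a (monoidal) lax functor $\Sp F$, which is a pseudofunctor if $F$ is one.
\item[(B)] Monads in $\Sp\Cat$ are polyads. Each family of monoidal categories
is a monoidale in $\Sp\Cat$. The opmonoidal monads on these monoidales are the
opmonoidal polyads, and the Hopf monads are the Hopf polyads over groupoids.
\item[(C)] For a braided monoidal category $V$, each set $X$ is a naturally
Frobenius opmap monoidale in $\Sp V$. Monads, opmonoidal monads and Hopf monads
carried by the span $X\leftarrow X\times X\to X$ are, respectively,
$V$-categories, categories enriched in comonoids, and Hopf $V$-categories with
object set $X$. Those on the singleton set are, respectively, $G$-monoids and
semi-Hopf $G$-monoids for a monoid $G$, and Hopf $G$-monoids for a group $G$.
\item[(D)] A monoidal pseudofunctor $V\to\Cat$ induces one
$\Sp V\to\Sp\Cat$, which sends Hopf categories and Hopf group monoids to Hopf
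polyads.
\end{itemize}
There are two fusion 2-cells, hence a left and a right Hopf condition. We treat
both. In our conventions (B) and (D) hold on either side, and the antipodes in
(C) belong to the left side; see Section \ref{sec:sides}.

In \cite{Bo} the coherence axioms in (A) are left to the reader, and (B) and
(C) are proved by different methods. For (C), opmonoidal monads are translated
into bimonoids in a duoidal category. The general antipode axioms of
\cite{BoLa} are then worked out in each example, and \cite[Theorem 7.2]{BoLa}
converts them into the Hopf property.

This note gives a proof of (A)--(D) that needs none of this. An element of a
labelled span picks out a cell of $\cV$, and this is compatible with all
operations (Section \ref{sec:points}). That one observation proves (A). It also
shows, for every $\cV$, that the Hopf monads on a family of monoidales are the
lax functors from groupoids to $\OpMon(\cV)$ with invertible fusion cells
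(Section \ref{sec:hopf}). Statement (B) is the case $\cV=\Cat$. Statement (C)
is the case $\cV=V$, combined with two paragraphs on convolution. The only
substantial theorem that we quote is coherence for braided monoidal categories,
and only in Section \ref{sec:braided}.

The statements, the construction, the index map of Section \ref{sec:hopf} and
the pseudofunctor in (D) are all due to B\"ohm. A variant of $\Sp V$ is studied
in \cite{BFVV}, and a construction for double categories in \cite{Pat}. Our
proof of (A) adapts an old idea of universal algebra: an identity in which each
variable occurs once on either side passes from an algebra to its algebra of
subsets \cite{Gau}. The equivalence between antipodes and invertible fusion
maps is classical. See \cite[Section 5]{BLV} and McCurdy's argument in the
appendix of \cite{BS} for one object, \cite{BCV} for linear categories, and
\cite[Section 7]{Bru}, where Hopf categories are compared with Hopf polyads.
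We include a proof in the form needed here.

\section{The construction over an arbitrary base}

We take monoidal bicategories $(\cV,\ot,K)$ in their algebraic form \cite{Gu},
in which the associator and the unitors are adjoint equivalences. Monoidal lax
functors are as in \cite[Definition 3.1]{GPS}. Their comparison 1-cells
$\chi:FC\ot FC'\to F(C\ot C')$ and $\iota:K\to FK$ need not be equivalences.
The structural 1- and 2-cells in these definitions are called {\em
constraints}; we count identity 1-cells among them. For bicategories without a
tensor product, ignore $\ot$ and $K$ in Sections
\ref{sec:cells}--\ref{sec:monads}.

\subsection{Left and right Hopf monads}
A {\em monoidale} is an object $C$ with 1-cells $m:C\ot C\to C$ and $u:K\to C$
and invertible associativity and unit 2-cells satisfying the pentagon and
triangle axioms. An {\em opmonoidal 1-cell} $a:C\to C'$ carries coassociative
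and counital 2-cells $a_2:a\circ m\Rightarrow m'\circ(a\ot a)$ and
$a_0:a\circ u\Rightarrow u'$. With the 2-cells that respect $a_2$ and $a_0$,
these form a bicategory $\OpMon(\cV)$. A monad $(T,\mu,\eta)$ in $\OpMon(\cV)$
is an {\em opmonoidal monad}. Its left {\em fusion 2-cell} is
\begin{equation}\label{eq:fusion}
H^l:\ T\circ m\circ(1\ot T)\overset{T_2}{\Longrightarrow}
m\circ(T\ot T)\circ(1\ot T)\cong m\circ(T\ot(T\circ T))
\overset{\mu}{\Longrightarrow}m\circ(T\ot T).
\end{equation}
The right one, $H^r:T\circ m\circ(T\ot1)\Rightarrow m\circ(T\ot T)$, is its
mirror image. We call $T$ a {\em left} or {\em right Hopf monad} if $H^l$ or
$H^r$, respectively, is invertible.

A monoidale is an {\em opmap monoidale} if $m$ and $u$ have left adjoints $m_*$
and $u_*$. It is {\em naturally Frobenius} if, moreover, the mate
\begin{equation}\label{eq:frob}
m_*\circ m\Longrightarrow(m\ot1)\circ(1\ot m_*)
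\end{equation}
of the associativity 2-cell and its mirror image are invertible. These mates
are pasted from the unit of $m_*\dashv m$, the associativity 2-cell or its
inverse, and the counit.

\subsection{The cells of $\Sp\cV$}\label{sec:cells}
Each cell has an index part, written $|-|$, and labels in $\cV$.
\begin{itemize}
\item[---] A {\bf 0-cell} $C$ is a set $|C|$ with objects $C_x$ for $x\in|C|$.
\item[---] A {\bf 1-cell} $a:C\to C'$ is a span
$|C'|\xleftarrow{t}|a|\xrightarrow{s}|C|$ with 1-cells $a_p:C_{sp}\to C'_{tp}$
for $p\in|a|$.
\item[---] A {\bf 2-cell} $\varphi:a\Rightarrow b$ is a map of spans
$|\varphi|:|a|\to|b|$ with 2-cells $\varphi_p:a_p\Rightarrow b_{|\varphi|p}$
for $p\in|a|$.
\end{itemize}
Vertical composition composes the maps and the labels. So a 2-cell is
invertible exactly when its map is bijective and its labels are invertible.

The horizontal composite $b\circ a$ is indexed by the pairs $(q,p)$ with
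$sq=tp$ and labelled by $b_q\circ a_p$; likewise for 2-cells. The tensor
product, in each dimension, multiplies the index parts and tensors the labels.
The unit $K$ is a singleton labelled by $K$. A lax functor $F$ acts on the
labels and keeps the index parts.

A constraint 1-cell $\kappa$ has 0-cells $C^1,\dots,C^n$ as arguments, each
occurring once in its source and once in its target. We index it by
$|C^1|\times\dots\times|C^n|$, take the evident bijections as legs, and label
$(x_1,\dots,x_n)$ by the instance of $\kappa$ at $C^1_{x_1},\dots,C^n_{x_n}$.
The constraint 2-cells are defined in the next section.

\subsection{Points}\label{sec:points}
Take variables for 0-, 1- and 2-cells, and form {\em expressions} from them
with the above operations and the constraints. The source and target of a
variable are expressions in variables of lower dimension, and these also count
as variables of any expression containing it. Give the variables values in
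$\Sp\cV$. Distinct variables may have the same value.

A {\em point} $\xi$ selects an element $[v]_\xi\in|v|$ for each 0- or 1-cell
variable $v$. The selection extends to all 0- and 1-cell expressions:
$[K]$ is the only element, $[FE]=[E]$, and
\[
[E'\circ E]=([E'],[E]),\quad [E\ot E']=([E],[E']),\quad
[\kappa_{W_1,\dots,W_n}]=([W_1],\dots,[W_n]).
\]
We require that the legs of each 1-cell variable, and the map of each 2-cell
variable, take selected elements to selected elements. By induction the legs of
every 1-cell expression then do so too; in particular $([E'],[E])$ does lie in
$|E'\circ E|$. The labels at the selected elements give the variables values in
$\cV$. Write $E(\xi)$ for the resulting value of an expression $E$. By the same
induction, $E(\xi)$ is the label of $E$ at $[E]_\xi$.

Call a 1-cell expression {\em linear} if it arises by the following rules.
\begin{itemize}
\item[---] A variable between two distinct 0-cell variables is linear. So is a
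constraint 1-cell in whose arguments no variable is repeated.
\item[---] If $E$ and $E'$ are linear, so is $FE$; so is $E\ot E'$ if they
share no variable; and so is $E'\circ E$ if they share only the variables of
the 0-cell in the middle.
\end{itemize}
{\em For linear $E$, the map $\xi\mapsto[E]_\xi$ is a bijection from the points
of the variables of $E$ to $|E|$.} This is clear for variables and constraints,
and it passes to $FE$ and $E\ot E'$. A point for $E'\circ E$ is a pair of
points that agree on the variables of the middle 0-cell $W$. Agreement means
that they select the same element $[W]$, which is the condition defining
$|E'\circ E|$. This completes the induction.

Every constraint 2-cell $\theta:E\Rightarrow E'$ of a (monoidal) bicategory or
lax functor goes between linear expressions in the same variables. Indeed,
these cells are of three kinds:
\begin{itemize}
\item[---] associativity, unit and composition constraints, with boundaries
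such as $(h\circ g)\circ f$, $1\circ f$, $(g\ot g')\circ(f\ot f')$ and
$Fg\circ Ff$;
\item[---] naturality cells of constraint 1-cells, with boundaries such as
$\kappa\circ((f\ot g)\ot h)$;
\item[---] units, counits and coherence modifications, whose boundaries are
built from constraint 1-cells alone, each 0-cell variable occupying one tensor
factor.
\end{itemize}
So we can {\em define} $\theta$ in $\Sp\cV$ (or $\Sp\cW$) to send $[E]_\xi$ to
$[E']_\xi$ with label $\theta(\xi)$. This is a bijective map of spans. If the
original constraint is invertible, the same recipe applied to its inverse gives
the inverse of $\theta$, which we count as a constraint too.

Now every 2-cell expression $\Phi:E\Rightarrow E'$, linear or not, satisfies
\begin{equation}\label{eq:eval}
|\Phi|[E]_\xi=[E']_\xi\qquad\text{and}\qquad\Phi_{[E]_\xi}=\Phi(\xi)
\end{equation}
at every point $\xi$. For variables and identities this holds by definition.
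For a constraint it is the definition just given, applied to the elements
selected in its arguments. And \eqref{eq:eval} is preserved by both
compositions, by $\ot$ and by $F$. We obtain the following principle.
\begin{itemize}
\item[(P)] {\em Let $\Phi,\Psi:E\Rightarrow E'$ be expressions, and let $P$ be
a set of points with $|E|=\{[E]_\xi\mid\xi\in P\}$. Then $\Phi=\Psi$ if and
only if $\Phi(\xi)=\Psi(\xi)$ for all $\xi\in P$.}
\end{itemize}

\subsection{The monoidal bicategory $\Sp\cV$ and its functoriality}
The axioms to be checked are functoriality and naturality in 2-cells; the
coherence axioms of a bicategory, of lax functors, of transformations and of
modifications; the triangle identities of the adjoint equivalences; the three
axioms of a monoidal bicategory; and the two of a monoidal functor.

Each is an equation $\Phi=\Psi:E\Rightarrow E'$ with $E$ linear: in $E$ every
tensor factor carries its own string of distinct composable 1-cell variables,
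possibly empty, interspersed with constraint 1-cells. Any further variables
form vertical chains of 2-cells starting at the 1-cell variables of $E$. A
point of the variables of $E$ extends along these chains by applying their
maps. So the points exhaust $|E|$. At each point the equation is the same axiom
for $\cV$, $\cW$ or $F$, and therefore it holds by (P).

Invertible constraints stay invertible, so pseudofunctors induce
pseudofunctors. The assignment $F\mapsto\Sp F$ preserves identities and
composites of lax functors, since it only acts on labels. This proves (A).

\subsection{Monads versus lax functors}\label{sec:monads}
Let $T:C\to C$ be a 1-cell of $\Sp\cV$, with 2-cells
$\mu:T\circ T\Rightarrow T$ and $\eta:1\Rightarrow T$. Put $pq=|\mu|(p,q)$ and
$e_x=|\eta|(x)$. The index parts of the monad axioms say that this is a
category $D$ with objects $|C|$ and morphisms $|T|$. Their labels say that
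\[
\mu_{p,q}:T_p\circ T_q\Rightarrow T_{pq},\qquad\eta_x:1\Rightarrow T_{e_x}
\]
are associative and unital. So these are the same data:
\begin{itemize}
\item[---] a monad in $\Sp\cV$;
\item[---] a small category $D$ with a lax functor $D\to\cV$.
\end{itemize}

\subsection{Diagonal monoidales}\label{sec:diag}
Let $(C_x,m_x,u_x)_{x\in X}$ be monoidales in $\cV$. They give a 0-cell $C$ and
1-cells $m$ and $u$ of $\Sp\cV$, on the spans
\[
X\xleftarrow{1}X\xrightarrow{\Delta}X\times X\qquad\text{and}\qquad
X\xleftarrow{1}X\longrightarrow 1.
\]
Selecting $x$ in every variable is a point, which we also call $x$. By a {\em
tree} we mean an expression with target $C$ built from $m$, $u$ and constraint
1-cells. These building blocks have bijective left legs, a property preserved
by $\circ$ and $\ot$. So a tree $E$ has exactly one element $[E]_x$ for each
$x$. Define the associativity and unit 2-cells to send $[E]_x$ to $[E']_x$,
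labelled by those of $C_x$. The sources of the pentagon and triangle axioms are
trees, so by (P) we have a monoidale. We call it {\em diagonal}.

Suppose that each $C_x$ is a naturally Frobenius opmap monoidale. Define $m_*$
and $u_*$ by reversing the two spans and labelling them with the left adjoints.
The sources $1_C$, $m_*\circ m$ and $u_*\circ u$ of the required units and
counits again have one element for each $x$. So we can define these 2-cells by
the same recipe, and the triangle identities follow from (P). The target of
\eqref{eq:frob} also has one element for each $x$: its elements are the triples
in $X^3$ whose last two entries agree and whose first two entries agree. By
\eqref{eq:eval}, the mate \eqref{eq:frob} is thus a bijection labelled by the
mates of the $C_x$, and likewise for its mirror image. Hence {\em $C$ is a
naturally Frobenius opmap monoidale.}

\subsection{Opmonoidal monads on diagonal monoidales}\label{sec:opmon}
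Let $a:C\to C'$ be a 1-cell between diagonal monoidales. For any tree $E$ we
have $|a\circ E|\cong|a|$, while $|m'\circ(a\ot a)|$ is the set of pairs in
$|a|$ with a common target. Consider an opmonoidal structure $(a_2,a_0)$. The
map $|a_0|$ has to be $t$. If $|a_2|p=(p',p'')$, the two counit axioms give
$p''=p$ and $p'=p$. So the index parts are forced.

With these index parts, each $p\in|a|$ gives a point: select $p$ in $a$, $sp$
in $C,m,u$, and $tp$ in $C',m',u'$. These points exhaust the sources
$a\circ E$ of the coassociativity and counit axioms. By (P), an opmonoidal
structure on $a$ is the same as an opmonoidal structure on each $a_p$.

Selecting also $|\varphi|p$ in $b$, we see from (P) that a 2-cell
$\varphi:a\Rightarrow b$ is opmonoidal exactly when every $\varphi_p$ is. By
\eqref{eq:eval}, the opmonoidal structures of composites and identities are
computed label by label. Together with Section \ref{sec:monads}, this
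identifies:
\begin{itemize}
\item[---] an opmonoidal monad on a diagonal monoidale in $\Sp\cV$;
\item[---] a small category $D$ with a lax functor $D\to\OpMon(\cV)$.
\end{itemize}

\subsection{Hopf monads versus groupoids}\label{sec:hopf}
For such a lax functor and composable $p,q$, formula \eqref{eq:fusion} and its
mirror image, written with $(T_p)_2$ and $\mu_{p,q}$, define 2-cells of $\cV$
\begin{align*}
H^l_{p,q}&:T_p\circ m_{sp}\circ(1\ot T_q)\Rightarrow
m_{tp}\circ(T_p\ot T_{pq}),\\
H^r_{p,q}&:T_p\circ m_{sp}\circ(T_q\ot 1)\Rightarrow
m_{tp}\circ(T_{pq}\ot T_p).
\end{align*}
In $\Sp\cV$, the source of $H^l$ is indexed by the composable pairs $(p,q)$,
and its target by the pairs with a common target. Apply \eqref{eq:eval}, with
separate variables for the copies of $T$ in which $p$, $q$ and $pq$ are
selected, and for their boundaries. It shows that $H^l$ has the map
\[
(p,q)\longmapsto(p,pq)
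\]
and the labels $H^l_{p,q}$. If $D$ is a groupoid, this map is bijective.
Conversely, if every $(p,e_{tp})$ is in its image, then every morphism has a
right inverse, so $D$ is a groupoid. The same reasoning applies to $H^r$, whose
map is $(p,q)\mapsto(pq,p)$. For every monoidal bicategory $\cV$ we have
therefore identified:
\begin{itemize}
\item[---] a left (right) Hopf monad on a diagonal monoidale in $\Sp\cV$;
\item[---] a small groupoid $D$ with a lax functor $D\to\OpMon(\cV)$ for which
all $H^l_{p,q}$ (all $H^r_{p,q}$) are invertible.
\end{itemize}

\section{The base $\Cat$: Hopf polyads}

A {\em polyad} is a lax functor from a small category $D$ to $\Cat$, and an
{\em opmonoidal polyad} is one to $\OpMon(\Cat)$ \cite[Section 2]{Bru}. It is
{\em left} or {\em right Hopf} when, respectively, all the fusion operators
\[
T_p(v\ot T_qw)\to T_pv\ot T_{pq}w\qquad\text{or}\qquad
T_p(T_qv\ot w)\to T_{pq}v\ot T_pw
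\]
are invertible. These are the components of $H^l_{p,q}$ and $H^r_{p,q}$.
Monoidales in $\Cat$ are monoidal categories. So (B) is the case $\cV=\Cat$ of
Sections \ref{sec:monads}--\ref{sec:hopf}.

\section{A braided base: Hopf group monoids and Hopf categories}
\label{sec:braided}

Let $(V,\ot,K,c)$ be a braided monoidal category. We suppress its associativity
and unit isomorphisms, and write $\Cmd(V)$ for its monoidal category of
comonoids.

\subsection{The monoidal bicategory $V$}\label{sec:V}
As usual, $V$ is viewed as a monoidal bicategory with one object. Both $\circ$
and $\ot$ are the tensor product of $V$, and all constraint 1-cells are $K$.
The only constraint 2-cell that uses the braiding is
\[
1\ot c_{b,g}\ot1:(a\ot b)\circ(g\ot h)\to(a\circ g)\ot(b\circ h).
\]
We recall why the axioms hold, since we need the argument again. By
\cite[Section 2]{JS}, two parallel formal composites of associativity, unit and
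braiding isomorphisms are equal if their underlying braids are equal. Given a
height for each strand, call a braid {\em layered} if strands of equal height
never cross and the higher strand is on top at each crossing. Such a braid is
determined by the heights and its permutation, because each layer can be
straightened in its own plane. Give each 1-cell variable in an axiom the number
of its tensor factor as its height, and draw $c_{b,g}$ with $b$ on top. Then
both sides are layered, hence equal. Naturality in 2-cells is inherited from
$V$.

The only object is a monoidale with $m=u=K$. These 1-cells are equivalences, so
all the mates in \eqref{eq:frob} are invertible. By Section \ref{sec:diag},
{\em every set is a naturally Frobenius opmap monoidale in $\Sp V$.}

An opmonoidal endo-1-cell of the trivial monoidale is an object $a$ with
coassociative and counital maps $\delta:a\to a\ot a$ and $\varepsilon:a\to K$.
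The opmonoidal 2-cells are the comonoid maps, and the composite of two such
1-cells has comultiplication $(1\ot c\ot1)(\delta\ot\delta)$. So the monoidal
category of these endo-1-cells is $\Cmd(V)$.

By Sections \ref{sec:monads} and \ref{sec:opmon}, monads and opmonoidal monads
on a set $X$ are thus lax functors $a:D\to V$ and $a:D\to\Cmd(V)$, where $D$ is
a category with object set $X$. The fusion cells of Section \ref{sec:hopf},
which we now call $\beta$, are
\begin{align*}
\beta^l_{p,q}&=(1\ot\mu_{p,q})(\delta_p\ot1):a_p\ot a_q\to a_p\ot a_{pq},\\
\beta^r_{p,q}&=(\mu_{p,q}\ot1)(1\ot c)(\delta_p\ot1):
a_p\ot a_q\to a_{pq}\ot a_p.
\end{align*}

\subsection{Fusion maps versus antipodes}\label{sec:antipode}
Let $D$ be a groupoid. An {\em antipode} for $a:D\to\Cmd(V)$ is a family of
morphisms $\sigma_p:a_p\to a_{p^{-1}}$ with
\begin{equation}\label{eq:antipode}
\mu_{p,p^{-1}}(1\ot\sigma_p)\delta_p=\eta_{tp}\varepsilon_p,\qquad
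\mu_{p^{-1},p}(\sigma_p\ot1)\delta_p=\eta_{sp}\varepsilon_p.
\end{equation}
Fix $p$ and write $(A,\delta,\varepsilon)$ for the comonoid $a_p$. For
$g:A\to a_k$ and $h:A\to a_q$ with $k,q$ composable, put
$g\star h=\mu_{k,q}(g\ot h)\delta$. This product is associative, with units
$\eta_x\varepsilon$. Equations \eqref{eq:antipode} say that $\sigma_p$ is a
$\star$-inverse of $1_A:A\to a_p$. We show that it exists if and only if
$\beta^l_{p,q}$ is invertible for all $q$ with $tq=sp$.

For $g:A\to a_k$ consider the morphisms
\[
\widehat g_q=(1\ot\mu_{k,q})(1\ot g\ot1)(\delta\ot1):A\ot a_q\to A\ot a_{kq}.
\]
By coassociativity and associativity, $g\mapsto\widehat g$ turns $\star$ into
composition. It turns the units into identities, and $1_A$ into
$\beta^l_{p,-}$. So if $\sigma_p$ exists, then $(\widehat{\sigma_p})_{pq}$ is
inverse to $\beta^l_{p,q}$.

Conversely, $g\mapsto(1\ot g)\delta$ is a bijection from $V(A,a_q)$ to the set
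of left $A$-comodule maps $A\to A\ot a_q$; its inverse is composition with
$\varepsilon\ot1$. By coassociativity $\beta^l_{p,q}$ is a comodule map, and
\[
\beta^l_{p,q}(1\ot g)\delta=(1\ot(1_A\star g))\delta.
\]
So if $\beta^l_{p,q}$ is invertible, then
$1_A\star-:V(A,a_q)\to V(A,a_{pq})$ is bijective. Surjectivity for $q=p^{-1}$
gives $\sigma_p$ with $1_A\star\sigma_p=\eta_{tp}\varepsilon$. Then
$1_A\star(\sigma_p\star1_A)=1_A=1_A\star\eta_{sp}\varepsilon$, and injectivity
for $q=e_{sp}$ gives $\sigma_p\star1_A=\eta_{sp}\varepsilon$.

By Section \ref{sec:hopf}, the following are therefore the same:
\begin{itemize}
\item[---] a left Hopf monad on the set $X$ in $\Sp V$;
\item[---] a groupoid $D$ with object set $X$ and a lax functor $D\to\Cmd(V)$
that has an antipode.
\end{itemize}

\subsection{Hopf group monoids and Hopf categories}
If $X$ is a singleton, then $D$ is a monoid $G$, and it is a groupoid when $G$
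is a group. Lax functors from $G$ to $V$ and to $\Cmd(V)$ are, by definition,
$G$-monoids and semi-Hopf $G$-monoids. A Hopf $G$-monoid is a semi-Hopf one
over a group with morphisms satisfying \eqref{eq:antipode}; see \cite{CL,Bo}.

The span $X\leftarrow X\times X\to X$ carries exactly one category structure,
the indiscrete one, and this is a groupoid. Write $a(x,y)$ for the label of its
morphism $y\to x$. Lax functors from it to $V$ and to $\Cmd(V)$ are categories
enriched in $V$ and in $\Cmd(V)$. The conditions \eqref{eq:antipode} on
$\sigma_{x,y}:a(x,y)\to a(y,x)$ define a Hopf $V$-category
\cite[Definition 3.3]{BCV}.

So (C) consists of these two cases of Sections \ref{sec:V} and
\ref{sec:antipode}.

\subsection{Left versus right}\label{sec:sides}
Naturality of $c$ and the hexagon axiom give
\[
\beta^r_{p,q}=c_{a_p,a_{pq}}(1\ot\mu_{p,q})(c^{-1}\delta_p\ot1).
\]
The convolution argument used no compatibility between $\delta$ and $\mu$, so
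it applies to the comonoids $(a_p,c^{-1}\delta_p,\varepsilon_p)$. Hence the
right Hopf monads on $X$ are the lax functors from groupoids to $\Cmd(V)$ for
which \eqref{eq:antipode} can be solved with $c^{-1}\delta_p$ in place of
$\delta_p$.

The two conditions differ. A Hopf algebra over a field satisfies the right one
only if its antipode is bijective, which can fail \cite{Tak}. The fusion 2-cell
displayed in \cite[Section 2.1]{Bo} is our $H^r$; our names follow \cite{BLV}.
Reversing the tensor product of a monoidal bicategory exchanges $H^l$ and
$H^r$. So (C) holds for that displayed 2-cell when the one-object bicategory
$V$ is given the reverse of the tensor product chosen in Section \ref{sec:V}.

\subsection{From Hopf group monoids and Hopf categories to Hopf polyads}
Let $L:V\to\Cat$ send the only object to the category $V$, a 1-cell $a$ to the
functor $a\ot-$, and a 2-cell $f$ to $f\ot-$. Take $\chi=\ot:V\times V\to V$,
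and let $\iota$ pick out $K$. The naturality cell
$L(a\ot b)\circ\chi\cong\chi\circ(La\times Lb)$ is
\[
1\ot c_{b,v}\ot1:a\ot b\ot v\ot w\to a\ot v\ot b\ot w.
\]
All other constraint 2-cells are associativity and unit isomorphisms of $V$.
Give the $j$-th argument of a functor on $V^n$ the height $j$. Then both sides
of each coherence axiom are again layered braids, so $L$ is a monoidal
pseudofunctor. By (A), so is $\Sp L$.

A monoidal pseudofunctor $F$ carries a monoidale $(C,m,u)$ to
$(FC,Fm\circ\chi,Fu\circ\iota)$. It carries an opmonoidal monad $T$ to $FT$,
whose opmonoidal structure is $FT_2$ and $FT_0$ pasted with constraints. For
$F=\Sp L$ we read off the result from \eqref{eq:eval}. After re-indexing $m$
and $u$ by $X$, the set $X$ goes to the diagonal monoidale of the constant
family $V$. A lax functor $a:D\to\Cmd(V)$ goes to the polyad $T_p=a_p\ot-$ over
$D$, with the usual opmonoidal structure of tensoring with a comonoid:
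\[
(T_p)_2=(1\ot c_{a_p,v}\ot1)(\delta_p\ot1\ot1),\qquad(T_p)_0=\varepsilon_p.
\]
By naturality of $c$ and the hexagon axioms, the components at $(v,w)$ of its
fusion operators are
\begin{align*}
H^l_{p,q}&=(1\ot c_{a_{pq},v}\ot1)(\beta^l_{p,q}\ot1\ot1)
(1\ot c_{a_q,v}^{-1}\ot1),\\
H^r_{p,q}&=(1\ot c_{a_p,v}\ot1)(\beta^r_{p,q}\ot1\ot1).
\end{align*}
They are invertible whenever the corresponding $\beta$ is. So $\Sp L$ sends
left (right) Hopf monads on sets to left (right) Hopf polyads. In particular,
Hopf group monoids and Hopf categories go to left Hopf polyads. This proves
(D).

\end{document}
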